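\documentclass[aps,twocolumn,groupedaddress,amsmath,amssymb]{revtex4}

\begin{document}

\title{Proof of a Direct First-Order Superfluid--Valence-Bond-Solid Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $(2+1)$-dimensional J-current model of half-filled
lattice bosons has a line of direct first-order transitions between a
superfluid and a columnar valence-bond solid. The proof covers all
sufficiently small hopping weights per time step. The condensate
density and the superfluid stiffness stay above positive bounds up to
the transition and vanish beyond it, while the valence-bond order
parameter jumps. We also prove that the system size needed to see a
double-peak histogram grows without bound along the line.
\end{abstract}

\maketitle

The transition between a superfluid (SF) and a valence-bond solid
(VBS) in two dimensions has been debated ever since it was proposed as
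an example of deconfined criticality \cite{Senthil}. Kuklov, Prokof'ev,
and Svistunov \cite{KPS} simulated a J-current model at one value of
the hopping weight and concluded that the transition is weakly
first-order, although small systems conceal this. Later simulations
found first-order transitions in other easy-plane models
\cite{easyplane} and an approximate O(4) symmetry at related
coexistence points \cite{O4}. Recent data on SU($N$) magnets also point
to discontinuous transitions \cite{Takahashi,Flynn}. These conclusions
rest on extrapolation in the system size or on large-$N$ and mean-field
arguments.

Rigorous work has dealt with the phases separately. Condensation is
known for half-filled hard-core bosons \cite{KLS}, and ground-state
order has lately been established for the spin-1/2 XXZ model at a set
of anisotropies that includes the Heisenberg point \cite{Chadha}.
Columnar order is known for a quantum dimer model \cite{GL}. Bosons in
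an external staggered potential have both a condensed and an insulating
phase, but the two proofs leave a gap between them \cite{ALSSY}.
Reflection positivity restricts the possible orders of frustrated
magnets without deciding the nature of the transition \cite{ZP}. To our
knowledge, a direct SF--VBS transition has not been proved in any
two-dimensional model.

In this Letter, we give such a proof for the model of Ref.~\cite{KPS},
with no added terms, along a half-line of its phase boundary. The proof
is analytic and controls both phases up to the same transition point.
It builds on infrared bounds \cite{FSS,DLS,KLS}, on contour estimates
from reflection positivity \cite{FILS,FL}, and on the use of a
forbidden range of energies to force a discontinuity \cite{KS}. The new
steps are the exclusion of intermediate striped phases, a proof of
condensation that holds up to coexistence, and a lower bound on
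winding-number fluctuations.

The J-current model \cite{Wallin} describes worldlines in discrete
imaginary time. The sites ${\bf n}=({\bf x},\tau)$ form a periodic
$L\times L\times L$ lattice with $L$ even. Temporal bonds carry
occupation numbers $0$ or $1$, spatial bonds $b$ carry currents
$J_b=0,\pm1$, and the current is conserved at every site. A bond with
$s_b\equiv|J_b|=1$ is called active, or a hop. At most one hop may touch
a site, and a site touched by none is called idle. The action used for
the SF--VBS transition in Ref.~\cite{KPS} is
\begin{equation}
S=K\sum_b s_b-2D\sum_{\langle bb'\rangle}s_bs_{b'}
\equiv KN_1-2DN_2 ,
\label{S}
\end{equation}
where $\langle bb'\rangle$ runs once over the pairs of spatial bonds
that are opposite sides of a plaquette. We put $z=e^{-K}$ and
$Z=\sum e^{-S}$.

The stiffness is given by the winding numbers \cite{PC}, and the VBS
order parameter is $B=|B_x|+|B_y|$:
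\begin{equation}
\rho_s=\frac{\langle W_x^2+W_y^2\rangle}{2L},\qquad
B_x=\frac1{L^3}\sum_{b\parallel\hat x}(-1)^xs_b ,
\end{equation}
with $B_y$ defined likewise. A perfect columnar state has $B=1/2$. Let
$X_e=\sigma^x$ flip the occupation number in the middle of the temporal
bond $e$, so that a worldline begins or ends there. Averages containing
$X$'s are sums of positive weights over such open configurations,
divided by $Z$. The condensate density is
\begin{equation}
n_0=\frac1{2L^3}\sum_{e'}\langle X_eX_{e'}\rangle .
\end{equation}
Below, $C$ and $c$ are positive constants, independent of $K$, $D$, and
$L$, whose values may change from line to line.

Our result is the following. {\it There is a $K_0$ such that every
$K\ge K_0$ has a transition point $D_c$, with}
\begin{equation}
|D_c-K/4|\le Cz .
\label{Dc}
\end{equation}
{\it For $1\le D<D_c$, all limit points as $L\to\infty$ obey}
\begin{equation}
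n_0\ge0.015,\qquad \rho_s\ge cz,\qquad \langle B\rangle\le Cz .
\label{SF}
\end{equation}
{\it For $D>D_c$ they obey}
\begin{equation}
n_0=0,\qquad \rho_s=0,\qquad \langle B\rangle\ge\tfrac12-Cz ,
\label{VBS}
\end{equation}
{\it and $\langle X_eX_{e'}\rangle$ decays exponentially. There are
also couplings $D_L\to D_c$ at which the events $B\le Cz$ and
$B\ge\frac12-Cz$ each have probability tending to $1/2$.}

To see where the difficulty lies, call the set of spatial bonds
bisected by one plane a {\it layer}. The pairs $\langle bb'\rangle$
make each layer an $L\times L$ square lattice. A pair with
$s_b\ne s_{b'}$ is a {\it wall}. If there are $N_w$ walls, then
$4N_1=2N_2+N_w$ and
\begin{equation}
S=(K-4D)N_1+DN_w .
\label{Sw}
\end{equation}
At $K=4D$ every stack of parallel, nonadjacent, completely active
layers has zero action. Infinitely many striped phases therefore
compete with SF and VBS. Moreover, SF is gapless, so the usual
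convergent expansions do not apply to it.

We begin with a general inequality. Suppose that $Z$ is the contraction
of a tensor network in which each bond, spatial or temporal, carries a
Euclidean space, and each site carries a real tensor with finitely many
nonzero entries. Suppose also that the network is mirror symmetric.
[This means that whenever two opposite planes bisecting bonds cut the
torus in halves, the reflection takes one half to the other, up to a
relabeling of basis vectors that is trivial on the cut bonds.] If
$Z[O]$ is the contraction with an operator $O_e$ inserted on each bond,
then
\begin{equation}
|Z[O]|\le Z\prod_e\|O_e\| .
\label{main}
\end{equation}
The proof is the maximizer argument familiar from Gaussian domination
\cite{DLS,ALSSY}. We may take the bond spaces finite-dimensional. Among
the maximizers of $|Z[O]|$ with all $\|O_e\|\le1$, pick one with the
fewest $O_e\ne1$. If such a bond exists, cut through it. The halves
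define vectors $\psi_\pm$ on the cut bonds, and
$|Z[O]|\le\|\psi_+\|\|\psi_-\|$. Now $\|\psi_\pm\|^2=Z[O^\pm]$, where
$O^\pm$ consists of one half of $O$, its complex-conjugate mirror
image, and identities on the cut. Both $O^\pm$ are thus maximizers, and
one of them has fewer nontrivial operators than $O$. This contradiction
proves Eq.~(\ref{main}).

Our model is such a network for all $D\ge0$. Interchange particles and
holes on one spatial sublattice and call the new occupation number $m$.
A hop then raises $m$ at both ends or lowers it at both. Temporal bonds
carry $m$, and spatial bonds carry the sign of the hop, or $0$. Let
$d\in\{0,\pm\hat x,\pm\hat y\}$ be the direction of the hop at a site.
The site tensor enforces the constraints and has a factor $\sqrt z$ if
$d\neq0$. It also places on each adjacent bond $e$ an auxiliary vector
\begin{equation}
|v_d\rangle=|0\rangle+\sqrt u\,|d\rangle,\qquad u=e^D-1 ,
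\end{equation}
where the five basis vectors are orthonormal and the second term is
present only if $d\ne0$ is perpendicular to $e$. An active pair
$\langle bb'\rangle$ receives a factor $e^D$ from each of the other two
sides of its plaquette, as Eq.~(\ref{S}) requires. Reflections only
reverse directions or signs of hops on uncut bonds, so the network is
mirror symmetric.

Let ${\cal X}$ be any product of $X$'s. Equation (\ref{main}) and the
Schwarz inequality for $\psi_\pm$ give
\begin{equation}
\langle{\cal X}\rangle\le1,\qquad
\langle{\cal X}F\rangle^2\le\langle F\bar F\rangle .
\label{RP}
\end{equation}
In the second inequality $F$ is a real function of the configuration in
one half, $\bar F$ is its mirror image, and ${\cal X}$ lies in the
other half or on the cut.

A wall can be enforced on each of the other two sides of its plaquette.
On such a side, exactly one of the two sites must have $d=a$, where $a$
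points along the plaquette. With $|g_a\rangle=|a\rangle/\sqrt u$, the
operator that imposes this is
$|g_a\rangle(\langle0|-\langle g_a|)+{\rm h.c.}$, of norm at most
$2\sqrt{u+1}/u$. If two walls share a side, the operator is
$|g_a\rangle\langle g_{a'}|+{\rm h.c.}$, of norm $1/u$. Three cannot
share one. Hence, for $D\ge1$ and any set $\Gamma$ of pairs,
\begin{equation}
\langle{\cal X}\,1[\text{all of $\Gamma$ are walls}]\rangle
\le q^{|\Gamma|},\qquad q=11e^{-D}.
\label{wall}
\end{equation}

A {\it cluster} is a connected component of the active bonds in a
layer. Erasing a given cluster $Y$, and inserting an $X$ just above each
site it touched, is an injective map of configurations. By
Eqs.~(\ref{Sw}) and (\ref{RP}),
\begin{equation}
\langle{\cal X}\,1[\text{$Y$ is a cluster}]\rangle
\le e^{-(K-4D)|Y|-D|\partial Y|},
\label{cluster}
\end{equation}
where $\partial Y$ is the set of walls around $Y$. For $0\le D\le2K/9$
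and large $K$ and $L$, it follows that
\begin{equation}
\langle{\cal X}\,s_b1[\text{$b$ is not isolated}]\rangle\le Cz^{4/3},
\quad \langle{\cal X}s_b\rangle\le Cz .
\label{dilute}
\end{equation}
Indeed, clusters of $j\ge12$ bonds contribute at most $(Cz^{1/9})^j$.
Those with $2\le j<12$ have at least six walls and weight at most
$z^2e^{2D}\le z^{14/9}$, and an isolated hop has weight at most $z$.

For $D\ge2K/9$ we use contours, the connected components of the walls
drawn on the dual lattice of a layer. Call a quantity {\it negligible}
if at fixed $K$ it vanishes faster than any power of $1/L$. At most
$C^j$ contours of length $j$ pass through a point. By Eq.~(\ref{wall}),
configurations with a contour longer than $\sqrt L$ have negligible
weight, with or without ${\cal X}$. In all other configurations, the
bonds of a layer that lie outside every contour form a connected sea on
which $s_b$ is constant. The layer is {\it full} if this constant is $1$
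and {\it vacant} otherwise. A bond that disagrees with the sea is
surrounded by a circuit of at least four walls. Circuits of length at
least four, or six, around a given bond have total weight at most
$Cq^4$, or $Cq^6$.

Two consequences will be needed. The sea is the only large connected
set of constant $s_b$, and it contains a path around the torus within
any time slab of thickness $L/2$. The types of all layers can thus be
read from such a slab. If ${\cal X}$ lies outside the slab and
${\cal T}$ is any event concerning the types, Eq.~(\ref{RP}) gives
\begin{equation}
\langle{\cal X}\,1_{\cal T}\rangle\le\Pr({\cal T})^{1/2}
+\text{negligible}.
\label{types}
\end{equation}

The second consequence is a law of large numbers. Attach to each site of
a lattice line or plane $I$ an event that requires circuits around
bonds touching that site, and let $p$ bound the sum of $q^{|\Gamma|}$
over these circuits. Then
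\begin{equation}
\Pr(\text{at least $4p|I|$ events occur})\ \text{is negligible}.
\label{LLN}
\end{equation}
To see this, count ordered $j$-tuples of occurring events at mutual
distances above $3\sqrt L$, with $j=\lfloor L^{1/3}\rfloor$. Their
circuits are disjoint, so the mean count is at most $(p|I|)^j$. If
$4p|I|$ events occur and $L$ is large, choosing them one by one gives at
least $(2p|I|)^j$ tuples. The probability of this is at most $2^{-j}$.

We can now exclude stripes. Let ${\cal A}_0$ be the event that all
layers are vacant. Let ${\cal A}_1$ be the event that the full layers
are exactly every second layer of one orientation, which allows four
patterns. We claim that
\begin{equation}
1-\Pr({\cal A}_0)-\Pr({\cal A}_1)\ \text{is negligible},
\label{two}
\end{equation}
uniformly on bounded intervals of $D\ge2K/9$.

Two adjacent layers, or two perpendicular ones, touch a common line of
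sites. If both were full, one of them would disagree with its sea at
every site of the line, and Eq.~(\ref{LLN}) rules this out. It remains
to exclude three consecutive parallel layers $\ell-1,\ell,\ell+1$ that
are full, vacant, and vacant, with all perpendicular layers vacant. In
that case a hop in $\ell$ requires a circuit in $\ell$ and another in
$\ell-1$, which gives $p=Cq^8\le Cz^{16/9}$. A non-idle site between
$\ell$ and $\ell+1$ requires one circuit, which gives $p=Cq^4$. Up to
negligible probability, Eq.~(\ref{LLN}) therefore implies the following
event ${\cal F}$: layer $\ell$ has fewer than $z^{5/3}L^2$ hops, and at
most $L^2/100$ sites between $\ell$ and $\ell+1$ are non-idle.
Reflection in the plane of $\ell$ gives
$\Pr({\cal F})^2\le\Pr({\cal G})$, where
${\cal G}={\cal F}\cap\bar{\cal F}$.

The event ${\cal G}$ is unlikely because two nearly idle planes must
exchange particles more often than it permits. Group the bonds of
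$\ell$ into $L^2/2$ slots, each made of two bonds consecutive in time.
A slot is {\it used} if both bonds are active. It is {\it open} if its
four sites are idle and $m$ is the same on its two sides. Inserting a
hop and its reverse turns an open slot into a used one. This operation
is invertible, affects no other slot, and multiplies the weight by at
least $z^2e^{2D}\ge z^{14/9}$.

On ${\cal G}$, at least $0.48L^2$ slots have four idle sites. Apply
$\langle F\bar F\rangle\ge0$ with $F$ equal to $(2m-1)1_{\cal F}$ times
the indicator that one side of a given slot is idle. It shows that,
given ${\cal G}$, at least half of these slots are open on average.
Hence at least $L^2/8$ are open with conditional probability at least
$1/4$. On the other hand, in the unconditioned measure, fix the set $U$
of slots that are open or used, and fix everything except the choice
between these two states. Each slot of $U$ is then used with
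probability at least $z^{14/9}/2$, whatever the others do. If
$|U|\ge L^2/8$, comparison with a binomial variable shows that fewer
than $z^{14/9}L^2/32$ are used with probability at most
$\exp(-cz^{14/9}L^2)$. Since $z^{5/3}\ll z^{14/9}$, we obtain
$\Pr({\cal G})\le4\exp(-cz^{14/9}L^2)$. Summing over $\ell$ proves
Eq.~(\ref{two}).

Next we locate the transition. By Eq.~(\ref{LLN}), all but a fraction
$Ce^{-4D}$ of the bonds in each layer agree with the sea. Apart from
negligible events, then, $N_2<L^3/4$ on ${\cal A}_0$ and $N_2>3L^3/4$
on ${\cal A}_1$, and $B$ is within $Ce^{-4D}$ of $0$ and $1/2$,
respectively. The probability that $N_2>L^3/2$ is small at $D=2K/9$ by
Eq.~(\ref{dilute}). It tends to one at $D=K$, where a perfect columnar
state has weight $e^{3KL^3/2}$ and all states with $N_2\le L^3/2$
together have weight at most $(Ce^K)^{L^3}$. Let $D_L$ be the coupling
at which this probability is $1/2$. Reweighting by $e^{2(D-D_L)N_2}$
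shows that $N_2>L^3/2$ for $D>D_L$, and $N_2\le L^3/2$ for $D<D_L$,
except with probability at most $3e^{-|D-D_L|L^3/2}$.

The transfer matrix of the network is symmetric in each of the three
directions, and $({\rm Tr}\,T^L)^{1/L}$ is nonincreasing in even $L$
for any real symmetric $T$. Therefore $L^{-3}\ln Z$ decreases to a
convex limit $f(D)\ge0$. The slope of $f$ is at most $1$ below any limit
point of $D_L$ and at least $3/2$ above it. So there is just one limit
point, $D_c$, and $f$ has a kink there. Up to negligible probability,
${\cal A}_0$ holds for $2K/9\le D<D_c$ and ${\cal A}_1$ holds for
$D>D_c$.

In a vacant layer, a non-isolated hop lies inside a circuit of at least
six walls, and $q^6\le Cz^{4/3}$. Together with Eq.~(\ref{types}), this
extends Eq.~(\ref{dilute}) to {\it all} $0\le D<D_c$, provided that $L$
is large and ${\cal X}$ is confined to a few consecutive times. In
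particular $\langle B\rangle\le Cz$ and $f'\le Cz^{4/3}$ in this range.
At $D=0$ we have $Z\le2^{L^2}(1+z)^{2L^3}$, so $0\le f(D_c)\le Cz$.
Above $D_c$ we have $|f'-2|\le Ce^{-4D}$. Also $f-(4D-K)/2\to0$ as
$D\to\infty$, because perfect columnar states then have maximal weight
and the entropy of a vanishing fraction of defects vanishes. Thus
$f(D_c)=(4D_c-K)/2+O(e^{-4D_c})$. Comparing the two estimates proves
Eq.~(\ref{Dc}), and with it all the assertions about $B$.

The phase at $D>D_c$ is an insulator. By Eq.~(\ref{types}) we may
assume ${\cal A}_1$, even with two $X$'s present. Merge the two ends of
each bond of a full layer into one dimer site, and subtract $1$ from
the total occupation of the dimer. The resulting current is conserved
away from the $X$'s, has the same spatial winding numbers, and vanishes
on all six sides of an active dimer. Two $X$'s at distance $R$ must
therefore be joined by a path of inactive dimers, and a nonzero winding
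number requires such a path around the torus. Each inactive dimer is
enclosed by a contour. The path thus yields a chain of distinct
contours, with adjacent or overlapping interiors, of total length
$j\ge cR$. There are at most $C^j$ such chains from a given point. By
Eq.~(\ref{wall}), $\langle X_eX_{e'}\rangle\le Ce^{-cR}$ up to a
negligible term, and nonzero winding has negligible probability. Since
$|W_x|,|W_y|\le L^2$, Eq.~(\ref{VBS}) follows.

We turn to condensation for $1\le D<D_c$. Let $\phi_{\bf n}$ require
that site ${\bf n}$ be idle and flip the occupation there. It is an $X$
on either adjacent temporal bond, multiplied by an indicator. Put
$G({\bf n})=\langle\phi_0\phi_{\bf n}\rangle$, with $G(0)$ the
probability that a site is idle, and
\begin{equation}
\Psi^2=L^{-3}\sum_{\bf n}G({\bf n})\le2n_0 .
\end{equation}
We write $G_k(\tau)$ for the spatial Fourier transform of $G$,
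$\hat G_k(\omega)$ for the full transform, and
$\gamma=(\cos k_x+\cos k_y)/2$.

The infrared bound comes from a second network. [Related bounds for
monomer--dimer and random-path models are given in Ref.~\cite{paths}.]
As in the random-cluster expansion \cite{FK}, write
$e^{2Ds_bs_{b'}}=1+(e^{2D}-1)s_bs_{b'}$, and mark the pairs for which
the second term is chosen. Call a hop free if it is in no marked pair.
Each bond now carries the marks of the plaquettes that contain it. A
temporal bond also carries $m$. A spatial bond also carries the sign of
its non-free hop, if any, and two oscillators $a_\pm$ that count its
free hops of either sign. The site tensor enforces all local rules. It
has a factor $\sqrt z$ for a hop and $(e^{2D}-1)^{1/4}$ for each marked
pair touching the site. A reflection maps every pair on a cut plaquette
to itself, so this network is mirror symmetric too.

Acting on a site tensor, $a_\pm$ replaces a free hop by $\sqrt z$ times
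the raising or lowering part of $\phi_{\bf n}$. The result is the same
for all four spatial bonds, and a second annihilator gives zero. For a
real field $h$, insert on each oscillator of the bond ${\bf nn}'$ the
unitary $e^{-\alpha^2/2}e^{\alpha a^\dagger}e^{-\alpha a}$, with
$\alpha=\sqrt z(h_{\bf n}-h_{{\bf n}'})$. Equation (\ref{main}) becomes
\begin{equation}
\Big\langle\prod_{\bf n}[1-z(\Delta h)_{\bf n}\phi_{\bf n}]\Big\rangle
\le e^{-z(h,\Delta h)},
\end{equation}
where $\Delta$ is the spatial lattice Laplacian. Its second order in
$h$ reads
\begin{equation}
\hat G_k(\omega)\le1+\frac1{2z(1-\gamma)},\qquad k\ne0 .
\label{IR}
\end{equation}

For the time dependence we use the temporal transfer matrix $T$ of the
first network. It is symmetric but need not be positive. Define
\begin{equation}
A_{\bf x}=X_{\bf x}\otimes|0\rangle
\Big(\langle0|-\sum_{d\ne0}\langle g_d|\Big).
\end{equation}
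The second factor fixes $|v_0\rangle$ and annihilates the other
$|v_d\rangle$. A time slice containing $\phi$ is thus
$A_{\bf x}T=TA_{\bf x}^\dagger$, and $\|A_{\bf x}\|^2=1+4/u\le4$. Let
$A=L^{-1}\sum_{\bf x}(\cos k{\bf x}+\sin k{\bf x})A_{\bf x}$, so that
$\|[A,A^\dagger]\|\le4$. In an eigenbasis of $T$, the elements
$V_{ij}=A_{ij}\lambda_j=\lambda_iA_{ji}$ vanish if either eigenvalue
does, and
$ZG_k(\tau)=\sum V_{ij}^2\lambda_i^{\tau-1}\lambda_j^{L-\tau-1}$ for
$0\le\tau<L$. Ordering each pair of eigenvalues by modulus and calling
their ratio $r$, we obtain a positive measure $\mu$ on
$[-1,1]\setminus\{0\}$ with
\begin{gather}
G_k(\tau)=\int(r^{\tau-1}+r^{L-\tau-1})\,d\mu ,
\label{spec}\\
\int(r^{-2}-1)(1-r^L)\,d\mu\le
\frac{{\rm Tr}\,[A,A^\dagger]T^L}{Z}\le4 .
\label{comm}
\end{gather}
[The left side of Eq.~(\ref{comm}) is the trace with the nonnegative
terms $A_{ji}^2\lambda_j^L$ having $\lambda_i=0$ omitted.] The Fourier
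transform of Eq.~(\ref{spec}) is
\begin{equation}
\hat G_k(\omega)=\int
\frac{(1-r^2)(1-r^L)}{r(1+r^2-2r\cos\omega)}\,d\mu ,
\label{FT}
\end{equation}
with limits understood at $r=\pm1$. Negative $r$ contribute negatively,
so Eq.~(\ref{comm}) implies
\begin{equation}
\hat G_k(\omega)\le2/(1-\cos\omega),\qquad\omega\ne0 .
\label{IRt}
\end{equation}
At $\omega=0$ their contribution is at least $-4$. By Eq.~(\ref{IR}),
the contribution $\chi_k$ of $r>0$ at $\omega=0$ is then at most
$5+1/[2z(1-\gamma)]$.

The role of the usual double commutator is played by
\begin{equation}
Q_k=\frac{G_k(1)-G_k(2)}{4z}
=\int\frac{(1-r)(1-r^{L-3})}{4z}\,d\mu\ge0 .
\end{equation}
On $r>0$ put $d\tilde\mu=(1-r^L)d\mu/r$. The inequalities
$1/y\le\coth y\le1+1/y$ give $G_k(0)\le\int d\tilde\mu+\chi_k/L$. We
also have $\int r(1-r)d\tilde\mu\le4zQ_kL/(L-3)$,
$\int r(1-r)^{-1}d\tilde\mu\le\chi_k/2$, and
$\int r^{-1}(1-r)d\tilde\mu\le4$. Write $1=r+(1-r)$ in
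$\int d\tilde\mu$ and apply the Schwarz inequality to each term. For
large $L$ this yields
\begin{equation}
G_k(0)\le(1+C\sqrt z)\sqrt{\frac{Q_k}{1-\gamma}}+\frac{\chi_k}{L}.
\label{upper}
\end{equation}
The mass of $\mu$ on $r<0$ is at most $4zQ_k$. Splitting this range at
$|r|=1/2$, and using the Schwarz inequality with Eq.~(\ref{comm}) for
the smaller $|r|$, we also find
\begin{equation}
G_k(0)\ge-C\big(zQ_k+\sqrt{zQ_k}\big).
\label{lower}
\end{equation}

To evaluate $Q_k$, represent the second $\phi$ in both $G({\bf x},1)$
and $G({\bf x},2)$ by an $X$ at time $3/2$. This gives the identity
\begin{equation}
4zQ({\bf x})=\sum_{b\ni{\bf x}}
\big\langle\phi_0X_{\bf x}(\tfrac32)\,[s_b(2)-s_b(1)]\big\rangle .
\end{equation}
By Eq.~(\ref{dilute}), non-isolated hops contribute $O(z^{4/3})$. An
isolated hop equals an insertion of $zH_b$ at time $3/2$, with finitely
many nearby bonds required to be inactive. Here
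$H_b=(\sigma^x\sigma^x+\sigma^y\sigma^y)/2$ in the original occupation
basis, and its matrix elements are bounded by those of $XX$. Dropping
these requirements, and replacing $\phi_0$ by $X_0(\frac32)$, therefore
costs $O(z^2)$, again by Eq.~(\ref{dilute}). What remains is the
equal-time average $z\sum_b\langle[H_b,X_{\bf x}]X_0\rangle$. Since $T$
is symmetric, it equals
$(z/2)\sum_b\langle[[H_b,X_{\bf x}],X_0]\rangle$. Let
$E=\langle\sigma^x\sigma^x\rangle=\langle\sigma^y\sigma^y\rangle$ and
$E'=\langle\sigma^z\sigma^z\rangle$ be the nearest-neighbor
correlators. Then, uniformly in ${\bf x}$,
\begin{equation}
Q({\bf x})=E\,\delta_{{\bf x},0}-\tfrac14E'\delta_{|{\bf x}|,1}
+O(z^{1/3}).
\label{Q}
\end{equation}

We now use two sum rules, as is done for quantum spin systems
\cite{KLS,BU}. With $\int_k=L^{-2}\sum_k$, they are
\begin{equation}
\int_kG_k(0)=1-O(z),\qquad\int_k\gamma\,G_k(0)=E-O(z).
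\end{equation}
Equations (\ref{IR}) and (\ref{IRt}) give
$\hat G_k(\omega)\le C/(zk^2+\omega^2)$. For large $L$, the region
$|k|<z$ thus contributes at most $\Psi^2+C\sqrt z$ to either sum. By
Eq.~(\ref{lower}), the region $\gamma<0$ contributes at most $C\sqrt z$
to the second sum. For the rest we use Eq.~(\ref{upper}), with weight
$w=1$ in the first sum and $w=\max(\gamma,0)$ in the second. Fix
$\delta>0$ and put $\Omega^2=(1-\gamma+z^{1/3})(1+\gamma+\delta)$. Then
\begin{equation}
\bigg(\int_{|k|\ge z}\!w\sqrt{\frac{Q_k}{1-\gamma}}\bigg)^2\le
\int_{|k|\ge z}\frac{w\,\Omega}{1-\gamma}\int_k\frac{wQ_k}{\Omega}.
\end{equation}

In the first factor, omitting $z^{1/3}$ costs $O(z^{1/6}K)$. In the
second, $Q_k\ge0$ allows us to replace $w/\sqrt{1+\gamma+\delta}$ by a
trigonometric polynomial that exceeds it by at most $\delta$. The
Fourier coefficients of $(1-\gamma+z^{1/3})^{-1/2}$ are positive and
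sum to $z^{-1/6}$. By Eq.~(\ref{Q}), we may then replace $Q_k$ by
$E-\gamma E'$, with an error $O(z^{1/6})$ at fixed $\delta$.

Take $L\to\infty$, then $K\to\infty$, then $\delta\to0$. For $w=1$ the
$E'$ term becomes odd in $\gamma$ and drops out. For the other weight
we use $-E'\le E+o(1)$, which follows from Eq.~(\ref{Q}) on summing
$Q_k\ge0$ against Fej\'er kernels centered at $(\pi,\pi)$. The result
is
\begin{equation}
\Psi^2\ge\max\big(1-I_1\sqrt E,\;E-I_2\sqrt E\big)-o(1),
\label{rules}
\end{equation}
where $o(1)$ vanishes as $K\to\infty$, uniformly in $1\le D<D_c$. The
constants are the Brillouin-zone averages of
$w\sqrt{(1+\gamma)/(1-\gamma)}$ for the two weights. They are the
standard integrals $I_1<1.394$ and $I_2<0.65$ \cite{KLS,BU}. The first
entry of the maximum exceeds $0.031$ if $\sqrt E\le0.695$, and the
second does otherwise. Hence $\Psi^2\ge0.03$ and $n_0\ge0.015$ for
large $K$.

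Condensation alone does not imply a finite stiffness, so we apply
Eq.~(\ref{main}) once more. On every $x$-bond of the second network,
give each hop the phase $e^{i\theta J_b}$. For the oscillator that
counts free hops with $J_b=\pm1$, do this with the unitary
\begin{equation}
e^{-|\alpha|^2/2}e^{\alpha a^\dagger}e^{\pm i\theta a^\dagger a}
e^{\alpha a},\qquad\alpha=\sqrt z\,h(1-e^{\pm i\theta}),
\end{equation}
where $h$ is a real constant. The sources from the two $x$-bonds at a
site add up to $\kappa h\phi_{\bf n}$, with $\kappa=2z(1-\cos\theta)$.
Therefore
\begin{equation}
\Big|\Big\langle e^{i\theta\sum_{b\parallel\hat x}J_b}
\prod_{\bf n}(1+\kappa h\phi_{\bf n})\Big\rangle\Big|
\le e^{\kappa h^2L^3}.
\label{twist}
\end{equation}

Set $\theta=tL^{-3/2}$ and $\kappa hL^3=y\le1$, and expand the real
part in $y$. The zeroth order is $1-\eta$, where
$\eta=\langle F\rangle$ and $F=1-\cos(tW_x/\sqrt L)$. Odd orders
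vanish, and the $j$th order is at most $y^j/j!$ in modulus. In the
second order, all but a fraction $O(1/L)$ of the pairs of sources lie
in a common half of the torus cut perpendicular to $x$. Take $W_x$ to
be the flux through the cut, which differs from
$L^{-1}\sum_{b\parallel\hat x}J_b$ by at most $1$. Equation (\ref{RP})
then gives
$\langle\phi\phi F\rangle\le\langle F^2\rangle^{1/2}\le\sqrt{2\eta}$.
Up to terms that vanish as $L\to\infty$, we arrive at
\begin{equation}
1-\eta+\frac{y^2}2\big(\Psi^2-\sqrt{2\eta}\big)-\frac{y^4}{20}
\le e^{y^2/(zt^2)}.
\end{equation}
For $\Psi^2\ge0.03$, $y=0.3$, and $zt^2=10^3$, this forces
$\eta>10^{-4}$. But $\eta\le t^2\rho_s/2$, so $\rho_s\ge cz$. This
completes the proof of Eqs.~(\ref{Dc})--(\ref{VBS}).

Finally, we show that finite systems can hide the coexistence. Let
$\nu=2N_1/L^3$ be the fraction of non-idle sites, and let
$|4D-K|\le1$. As $L\to\infty$, $\nu$ is within $Cz$ of $0$ or $1$. For
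any $L\ge4$, however, Eq.~(\ref{wall}) shows that there are no walls at
all, except with probability at most $CL^3z$. A configuration without
walls is a stack of $j$ parallel, nonadjacent, completely active
layers, and $\nu=2j/L$. Summing over the occupation numbers gives each
such layer the fugacity $\zeta=2^{-L}e^{(4D-K)L^2}$. For either
orientation this is a monomer--dimer gas on a ring \cite{HL}, with
partition function
\begin{equation}
\prod_{i=1}^{L/2}\Big[1+4\zeta\cos^2\frac{(2i-1)\pi}{2L}\Big].
\end{equation}
In that gas $j$ is a sum of $L/2$ independent Bernoulli variables.
Counting the empty stack only once changes probabilities by at most a
factor of two. Replacing the sum of their means by an integral, we
obtain
\begin{equation}
\Big\langle\big[\nu-1+(1+4\zeta)^{-1/2}\big]^2\Big\rangle
\le C\big(L^{-1}+L^3z\big).
\end{equation}
For $1\ll L\ll e^{K/3}$, the distribution of $\nu$ is thus concentrated
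at a single value, which moves through the whole interval $(0,1)$ as
$D$ grows. Two separated peaks of comparable weight require
$L\ge ce^{K/3}$. This concealment is due to the near degeneracy of the
stripes, and differs from the approximate O(4) symmetry seen in
Ref.~\cite{KPS}.

The theorem has limits. We have not evaluated $K_0$, and the method
does not reach the point $K=0.4$ simulated in Ref.~\cite{KPS}, where
the jump in $B$ is small. In the superfluid we bound $B$ by $Ce^{-K}$
without proving that it vanishes. The transition to the checkerboard
solid is not treated.

In conclusion, for every sufficiently large $K$ the J-current model
passes from a superfluid to an insulating columnar VBS at a single
coupling, where $n_0$, $\rho_s$, and $B$ all jump. On this part of the
phase boundary there is neither a deconfined critical point nor an
intervening insulator.

\end{document}
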